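\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A short proof of the characterization of generically stable measures in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\DeclareMathOperator{\Av}{Av}
\newcommand{\Mb}{{\bar M}}
\newcommand{\step}[1]{\vspace{2mm}\noindent #1}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hrushovski, Pillay and Simon which characterizes generically stable Keisler measures in $NIP$ theories. All six conditions are treated, over an arbitrary small set of parameters. The associativity of the product of invariant measures, on which the theorem depends, is proved along the way. The argument rests on one symmetrization inequality, and uses neither smooth measures nor randomizations.
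\end{abstract}

\section{Introduction and preliminaries}

We first describe the theorem and its existing proofs, and say what is done differently here. We then give the definitions, together with the two facts that we take from the literature.

In a theory with $NIP$, an invariant type is generically stable when it is definable and finitely satisfiable, or equivalently when its Morley sequence is totally indiscernible \cite{HP}. Hrushovski, Pillay and Simon extended this to Keisler measures in \cite[Theorem 3.2]{HPS}. Their theorem, reproved as Theorem \ref{main} below, shows that these two conditions are also equivalent to a uniform law of large numbers ($fim$), to two commutation properties, and to finite satisfiability relative to Borel sets.

The proof in \cite{HPS} has several parts. Keisler's smooth extensions \cite{Keisler} are used to approximate a measure by an average of types, and commutation is then reduced to the case of a type. The law of large numbers is obtained either from Ben Yaacov's theorem that randomization preserves $NIP$ \cite{BY}, or by symmetrization in the style of Vapnik and Chervonenkis \cite{VC}. The condition on Borel sets needs two further arguments (Lemma 3.6 and Theorem 4.8 there). The standard later account is \cite[Chapter 7]{Simon}, where approximation by types comes from the Vapnik--Chervonenkis theorem. Both accounts use associativity of the product of invariant measures, which is not a formality. Krupi\'nski found a gap in the argument sketched in \cite{Simon}, and the two proofs then given by Conant and Gannon \cite{CG} both go through smooth extensions. So does Anderson's version of the theorem for continuous logic \cite{Anderson}. The recent paper \cite{CGH2} characterizes $fim$ in arbitrary theories, by conditions different from those considered here.

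We replace smooth extensions and approximation by types with one sampling statement, Lemma \ref{sample}. Given a measure $\lambda$ and a formula, it provides a fixed finite sample and a random sample, each entry of the latter having law $\lambda$, such that on average no instance of the formula tells the two apart. For finitely supported $\lambda$ this is classical, and the general case follows by compactness. The two samples are compared by a pointwise inequality between definable functions, which can be integrated against any measure we please. One choice of measure gives associativity. Another shows that both forms of finite satisfiability in the theorem lead to commutation. Section 2 contains the sampling lemma and associativity, and section 3 contains the theorem.

Several ideas are borrowed. Lemma \ref{sym} is the symmetrization of \cite{VC}, with the usual exponential moment bound for a finite maximum (see \cite{Massart}). Its application to symmetric Keisler measures is due to \cite[Lemma 3.4, Corollary 3.5]{HPS}, and the Claim in our proof of Theorem \ref{main} is that argument carried out with expectations. Testing finite satisfiability against a finite sample comes from \cite[Lemma 3.1, Theorem 4.8]{HPS}. That $fim$ implies commutation is known in any theory \cite{CGH1}. Lemma \ref{sample} is a relative of \cite[Lemma 4.8]{HP} and \cite[Corollary 2.8]{HPS}, and in proving associativity we use it where \cite{CG} uses a smooth extension. What appears to be new is the presence of the random sample in that lemma, and the resulting proofs of Proposition \ref{assoc} and Lemma \ref{comm}. Our numbering for \cite{HPS} is that of the arXiv version of February 2010.

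\vspace{2mm}
\noindent
Throughout, $T$ is a complete $L$-theory with $NIP$ and $\Mb$ is a monster model. The letters $A,B$ denote small sets, $M,M_0$ small models, and $x,y,z,w$ finite tuples of variables. A formula is identified with its indicator function, and a {\em definable function} is a real linear combination of formulas, with parameters allowed. We write $\Av_i t_i$ for the mean of a finite list of numbers $t_i$.

A (Keisler) {\em measure} $\mu_x$ over $B$ is a finitely additive probability measure on the formulas $\phi(x)$ over $B$, or equivalently a regular Borel probability measure on $S_x(B)$. A measure over $\Mb$ is called {\em global}, and every measure extends to a global one. The measures over $B$ in given variables form a compact space under pointwise convergence on formulas. A function or set which depends only on types over $B$ is called Borel, continuous or open {\em over $B$} if it is so on the type space over $B$. Restrictions and marginals are image measures under the natural maps of type spaces. So the integral of a Borel function does not change when we add parameters or dummy variables.

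\begin{Definition}
A global measure $\mu_x$ is {\em $B$-invariant} if for each $\phi(x,y)\in L$ the function $b\mapsto\mu(\phi(x,b))$ depends only on $tp(b/B)$. It is {\em definable over $B$} if these functions are moreover continuous over $B$. It is {\em finitely satisfiable in $M$} if every formula of positive measure has a solution in $M$. ``Invariant'' and ``definable'' alone mean over some small set.
\end{Definition}

Our first fact is needed just to define the product of measures, so it is presupposed by the statement of the theorem. It is \cite[Corollary 4.9]{HP} or \cite[Proposition 7.19]{Simon} when $B$ is a model, and \cite[Corollary 2.2]{CGH1} gives the descent to arbitrary $B$.

\begin{Fact}\label{borel}
If $\mu_x$ is $B$-invariant and $\phi(x,y)$ is over $B$, then $b\mapsto\mu(\phi(x,b))$ is Borel over $B$.
\end{Fact}

For global measures $\mu_x$ and $\lambda_y$, with $\mu$ invariant, the {\em product} is defined by
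\[
(\mu\otimes\lambda)(\phi(x,y))=\int\mu(\phi(x,b))\,d\lambda(b).
\]
Two properties can be read off from this formula.
\begin{itemize}
\item[(P1)] If $\mu$ is $B$-invariant, then $(\mu\otimes\lambda)|B$ depends only on $\lambda|B$. If $\lambda$ is also $B$-invariant, then so is $\mu\otimes\lambda$.
\item[(P2)] The marginals of $\mu\otimes\lambda$ on $x$ and $y$ are $\mu$ and $\lambda$. If $\lambda'$ is the marginal of $\lambda$ on a subtuple $y'$, then $\mu\otimes\lambda'$ is the marginal of $\mu\otimes\lambda$ on $(x,y')$.
\end{itemize}
Put $\mu^{(1)}=\mu_{x_1}$ and $\mu^{(n+1)}=\mu_{x_{n+1}}\otimes\mu^{(n)}$, and let $\mu^{(\omega)}$ be the union of these measures. By (P2), the marginal of $\mu^{(n)}$ on each $x_i$ is $\mu$.

\begin{Definition}
Let $\mu_x$ be an invariant global measure.
\newline
(a) $\mu^{(\omega)}|A$ is {\em totally indiscernible} if each $\mu^{(n)}|A$ is invariant under all permutations of $x_1,\dots,x_n$.
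\newline
(b) $\mu$ is $fim$ (a frequency interpretation measure) if for every $\phi(x,y)\in L$ and $\epsilon>0$ there are formulas $\theta_n(x_1,\dots,x_n)$ over $\Mb$, for all large $n$, such that $\mu^{(n)}(\theta_n)\to1$ and
\[
|\Av_i\phi(a_i,b)-\mu(\phi(x,b))|\le\epsilon\qquad\text{for all }\bar a\models\theta_n\text{ and all }b\in\Mb .
\]
\end{Definition}

The second fact is the Sauer--Shelah lemma \cite{Sauer}, \cite{Shelah}. Apart from Fact \ref{borel}, it is our only use of $NIP$.

\begin{Fact}\label{sauer}
For each formula $\phi(w,z)$ there is $d$ such that, for any $c_1,\dots,c_m$, the vector $(\phi(a,c_i))_{i\le m}$ takes at most $(m+1)^d$ values as $a$ ranges over $\Mb$.
\end{Fact}

\section{Samples and associativity}

Let $\phi(w,z)$ be a formula over $B$. We think of $z$ as the variable being sampled. For $\bar z=(z_1,\dots,z_n)$ and $\bar z'=(z'_1,\dots,z'_n)$ put
\[
\delta(\bar z,\bar z')=\max_{a\in\Mb}\,\bigl|\Av_i\phi(a,z_i)-\Av_i\phi(a,z'_i)\bigr| .
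\]
This is a definable function over $B$. For any $\bar c$ we have, identically in $w$ and $\bar z$,
\begin{equation}\label{point}
\Av_i\phi(w,z_i)\ \le\ \Av_i\phi(w,c_i)+\delta(\bar z,\bar c).
\end{equation}
With $d$ as in Fact \ref{sauer}, let $\epsilon_n=\sqrt{2\log(2(2n+1)^d)/n}$. Note that $\epsilon_n\to0$.

\begin{Lemma}\label{sym}
If a measure $\sigma_{\bar z,\bar z'}$ over $B$ is invariant under each of the $n$ exchanges $z_i\leftrightarrow z'_i$, then $\int\delta\,d\sigma\le\epsilon_n$.
\end{Lemma}
\begin{proof}
For $s\in\{1,-1\}^n$ let $\delta_s$ be obtained from $\delta$ by exchanging $z_i$ with $z_i'$ whenever $s_i=-1$. Each $\delta_s$ has the same integral as $\delta$, so it is enough to show that $\Av_s\delta_s\le\epsilon_n$ at every point $(\bar c,\bar c')$.

Let $V\subseteq[-1,1]^n$ consist of the vectors $\pm(\phi(a,c_i)-\phi(a,c'_i))_{i\le n}$ for $a\in\Mb$. Then $n\delta_s(\bar c,\bar c')=\max_{v\in V}\langle s,v\rangle$, and $|V|\le2(2n+1)^d=e^{n\epsilon_n^2/2}$. By Jensen's inequality and $\cosh t\le e^{t^2/2}$,
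\[
e^{n\epsilon_n\Av_s\delta_s(\bar c,\bar c')}\le\sum_{v\in V}\Av_s e^{\epsilon_n\langle s,v\rangle}=\sum_{v\in V}\prod_{i\le n}\cosh(\epsilon_nv_i)\le e^{n\epsilon_n^2}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{sample}
Let $\lambda_z$ be a measure over $B$, let $g:S_z(B)\to[0,1]$ be Borel, and let $\epsilon>0$. Then there are $\bar c=(c_1,\dots,c_n)$ in $\Mb$ and a global measure $\rho_{z_1,\dots,z_n}$, whose marginal on each $z_i$ extends $\lambda$, such that
\[
\Av_i g(c_i)+\int\delta(\bar z,\bar c)\,d\rho\ \le\ \int g\,d\lambda+\epsilon .
\]
\end{Lemma}
\begin{proof}
By regularity of $\lambda$, the function $g$ has a lower semicontinuous majorant with nearly the same integral. (Enlarge the sets $\{g>k/N\}$, $0\le k<N$, slightly to open sets, and average their indicators.) So we may assume that $g$ is lower semicontinuous. Choose $n$ with $\epsilon_n\le\epsilon$, and put
\[
H(\bar z,\bar z')=\Av_ig(z'_i)+\delta(\bar z,\bar z'),\qquad r=\int g\,d\lambda+\epsilon .
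\]

Let $\mathcal P$ be a finite partition of $S_z(B)$ into clopen sets. For each $P\in\mathcal P$ of positive measure, pick $c_P\in\Mb$ with type in $P$ and with $\lambda(P)g(c_P)\le\int_Pg\,d\lambda$. Draw the $2n$ entries of $(\bar z,\bar z')$ independently, each being $c_P$ with probability $\lambda(P)$. By Lemma \ref{sym} the expectation of $H$ is at most $r$. Hence we can fix the value of $\bar z'$, leaving $\bar z$ random, so that the expectation of $H$ is still at most $r$. Let $\sigma_{\mathcal P}$ be the resulting law of $(\bar z,\bar z')$, regarded as a measure over $B$.

By compactness, the net $(\sigma_{\mathcal P})$, directed by refinement, has a cluster point $\sigma$. As $H$ is lower semicontinuous, $\int H\,d\sigma\le r$. For a formula $\psi(z)$ over $B$ we have $\sigma_{\mathcal P}(\psi(z_i))=\lambda(\psi)$ once $\mathcal P$ refines $\{\psi,\neg\psi\}$, so the marginal of $\sigma$ on each $z_i$ is $\lambda$. The marginal of $\sigma$ on $\bar z'$ is a limit of complete types, and so is a complete type. Let $\bar c$ realize it. Then $\psi(\bar z,\bar c)\mapsto\sigma(\psi(\bar z,\bar z'))$ is a well defined measure over $B\bar c$, and we take for $\rho$ any global extension. The left side of the required inequality is now $\int H\,d\sigma$.
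\end{proof}

The following result of \cite{CG} is now obtained by one integration.

\begin{Proposition}\label{assoc}
If $\mu_x,\nu_y,\lambda_z$ are global measures and $\mu,\nu$ are invariant, then $\mu\otimes(\nu\otimes\lambda)=(\mu\otimes\nu)\otimes\lambda$.
\end{Proposition}
\begin{proof}
Write $w=(x,y)$. Given $\phi(w,z)$, choose $B$ containing its parameters such that $\mu$ and $\nu$ are $B$-invariant. Apply Lemma \ref{sample} to $\lambda|B$ and $g(c)=(\mu\otimes\nu)(\phi(w,c))$, and integrate (\ref{point}) against $\mu\otimes(\nu\otimes\rho)$. By (P1) and (P2), the marginal of this measure on $(w,z_i)$ agrees over $B$ with $\mu\otimes(\nu\otimes\lambda)$, its marginal on $w$ is $\mu\otimes\nu$, and its marginal on $\bar z$ is $\rho$. So
\[
(\mu\otimes(\nu\otimes\lambda))(\phi)\le\Av_ig(c_i)+\int\delta(\bar z,\bar c)\,d\rho\le((\mu\otimes\nu)\otimes\lambda)(\phi)+\epsilon .
\]
Let $\epsilon\to0$. The same inequality for $\neg\phi$ gives equality.
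\end{proof}

\section{Generically stable measures}

We now prove the characterization. The first lemma serves for both conditions in it that involve finite satisfiability.

\begin{Lemma}\label{comm}
Let $\mu_x,\lambda_y$ be $M$-invariant global measures, let $\phi(x,y)$ be over $M$, and put $f(a)=\lambda(\phi(a,y))$. Suppose that for every real $t$ and every formula $\psi(x)$ over $\Mb$, the set $\{f>t\}\cap\psi$ either has a point in $M$ or is $\mu$-null. Then $(\lambda\otimes\mu)(\phi)\le(\mu\otimes\lambda)(\phi)$.
\end{Lemma}
\begin{proof}
Apply Lemma \ref{sample}, with $y$ as the sampled variable, to $\lambda|M$ and $g(b)=\mu(\phi(x,b))$. Put $\eta=\int\delta(\bar y,\bar c)\,d\rho$ and $h(x)=\Av_i\phi(x,c_i)$. For $a\in M$, substituting $a$ in (\ref{point}) and integrating against $\rho$ gives $f(a)\le h(a)+\eta$. Thus none of the sets $\{f>k/n+\eta\}\cap\{h=k/n\}$, $0\le k\le n$, has a point in $M$. They are therefore null, so $f\le h+\eta$ holds $\mu$-almost everywhere. Hence
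\[
(\lambda\otimes\mu)(\phi)=\int f\,d\mu\le\Av_ig(c_i)+\eta\le(\mu\otimes\lambda)(\phi)+\epsilon ,
\]
and $\epsilon$ was arbitrary.
\end{proof}

\begin{Theorem}[Hrushovski, Pillay, Simon]\label{main}
For an $A$-invariant global measure $\mu_x$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\mu$ is definable, and is finitely satisfiable in some small model.
\item[(ii)] $\mu^{(\omega)}|A$ is totally indiscernible.
\item[(iii)] $\mu$ is $fim$.
\item[(iv)] $\mu_x\otimes\lambda_y=\lambda_y\otimes\mu_x$ for every $A$-invariant global measure $\lambda_y$.
\item[(v)] $\mu_x\otimes\mu_y=\mu_y\otimes\mu_x$.
\item[(vi)] There is a small model $M_0\supseteq A$ which meets every set $X\cap\phi(x)$ of positive $\mu$-measure, where $X$ is Borel over $A$ and $\phi(x)$ is a formula over $\Mb$.
\end{itemize}
When they hold, $\mu$ is definable over $A$ and finitely satisfiable in every model containing $A$.
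\end{Theorem}

\begin{proof}
We show first that every condition leads to (ii), and then that (ii) implies (iii), (i) and (vi).

\step{(iii) implies (iv):} Fix $\phi(x,y)$ over $\Mb$ and $\epsilon>0$, and put $f(a)=\lambda(\phi(a,y))$. Take $\theta_n$ from the definition of $fim$, counting the parameters of $\phi$ as extra $y$-variables. For $\bar a\models\theta_n$, integration against $\lambda$ gives $|\Av_if(a_i)-(\mu\otimes\lambda)(\phi)|\le\epsilon$. For other $\bar a$ this difference is at most $1$. Integrating against $\mu^{(n)}$ we get
\[
|(\lambda\otimes\mu)(\phi)-(\mu\otimes\lambda)(\phi)|\le\epsilon+\mu^{(n)}(\neg\theta_n).
\]
Let $n\to\infty$ and then $\epsilon\to0$.

\step{(iv) implies (v):} Take $\lambda=\mu$.

\step{(v) implies (ii):} By Proposition \ref{assoc} we can bracket any two adjacent factors of $\mu^{(n)}$ together, and by (v) we can exchange them.

\step{(i) implies (v):} Given $\phi(x,y)$, choose $M$ containing its parameters, such that $\mu$ is definable over $M$ and finitely satisfiable in $M$. Take $\lambda=\mu_y$ in Lemma \ref{comm}. The set $\{f>t\}\cap\psi$ is open. If it has positive measure, then by regularity it contains a formula of positive measure, and hence a point of $M$. So the lemma applies to $\phi$, and likewise to $\neg\phi$.

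\step{(vi) implies (ii):} Take $\lambda=\mu^{(n)}$ and $M=M_0$ in Lemma \ref{comm}. If $\phi$ is over $A$, then $\{f>t\}$ is Borel over $A$, so the lemma applies to $\phi$, and likewise to $\neg\phi$. Thus $\mu_{x_{n+1}}\otimes\mu^{(n)}$ and $\mu^{(n)}\otimes\mu_{x_{n+1}}$ agree over $A$. By Proposition \ref{assoc}, this says that $\mu^{(n+1)}|A$ is invariant under a cyclic shift of its $n+1$ variables. By induction and (P1), it is also invariant under all permutations of $x_1,\dots,x_n$. Together these generate the symmetric group.

\vspace{2mm}
\noindent
From now on assume (ii). For a formula $\phi(x,y)$ over $A$, let $\delta$ and $\epsilon_n$ be as in section 2, with $x$ as the sampled variable, and put
\[
F(b)=\mu(\phi(x,b)),\qquad D_n(a_1,\dots,a_n)=\sup_{b\in\Mb}|\Av_i\phi(a_i,b)-F(b)| .
\]

\noindent
{\em Claim.} $F$ and each $D_n$ are continuous over $A$, and $\int D_n\,d\mu^{(n)}\le\epsilon_n$.

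\step{{\em Proof of Claim.}} Let $\Delta_n(\bar a)=\int\delta(\bar a,\bar x')\,d\mu^{(n)}(\bar x')$, which is Borel over $A$ by Fact \ref{borel}. Since $F(b)=\int\Av_i\phi(x'_i,b)\,d\mu^{(n)}(\bar x')$, we have $D_n\le\Delta_n$. By Proposition \ref{assoc}, (ii) and Lemma \ref{sym},
\[
\int\Delta_n\,d\mu^{(n)}=\int\delta\,d(\mu^{(n)}_{\bar x'}\otimes\mu^{(n)}_{\bar x})=\int\delta\,d\mu^{(2n)}\le\epsilon_n .
\]
So it remains to prove continuity. By the bound just obtained, for every $m$ there is an $m$-tuple $\bar c$ with $D_m(\bar c)\le\epsilon_m$. Replacing $F(b)$ by $\Av_j\phi(c_j,b)$ changes $F$ and $D_n$ by at most $\epsilon_m$, and turns them into definable functions. Thus $F$ and $D_n$ are uniform limits of definable functions, and so are continuous over some small $B\supseteq A$. They depend only on types over $A$, and restriction of types from $B$ to $A$ is a quotient map. Hence they are continuous over $A$, and the Claim is proved.

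\step{(ii) implies (iii):} By the Claim and Markov's inequality, $\{D_n<\sqrt{\epsilon_n}\}$ is open over $A$ and has $\mu^{(n)}$-measure at least $1-\sqrt{\epsilon_n}$. By regularity it contains a formula $\theta_n$ over $A$ of measure at least $1-2\sqrt{\epsilon_n}$. These formulas witness $fim$.

\step{(ii) implies (i), and the last assertion:} The Claim shows that $\mu$ is definable over $A$. Let $M\supseteq A$ and $\phi(x,y)\in L$, and suppose $F(b)>0$. For large $n$ we have $\sqrt{\epsilon_n}<F(b)$, and the formula $\theta_n$ just found is consistent, so has a solution $\bar a$ in $M$. Then $\Av_i\phi(a_i,b)>0$, so some $a_i$ satisfies $\phi(x,b)$.

\step{(ii) implies (vi):} Let $M_0\supseteq A$ be any small model realizing all types over $A$ in finitely many variables. Suppose $r=\mu(X\cap\phi(x,b))>0$, with $X$ Borel over $A$ and $\phi(x,y)\in L$. By regularity there is a formula $\chi(x)$ over $A$ such that $E=X\triangle\chi$ has measure less than $r/4$. Apply the Claim to $\chi(x)\wedge\phi(x,y)$, and take $n$ with $\epsilon_n<r/4$. The function $D_n(\bar x)+\Av_i1_E(x_i)$ is Borel over $A$ and has $\mu^{(n)}$-integral less than $r/2$. So it is less than $r/2$ at some type over $A$, hence at some $\bar a$ in $M_0$. The proportion of the $a_i$ which lie in $X\cap\phi(x,b)$ is then at least
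\[
\mu(\chi(x)\wedge\phi(x,b))-D_n(\bar a)-\Av_i1_E(a_i)>3r/4-r/2>0.\qedhere
\]
\end{proof}

A measure satisfying these conditions is called {\em generically stable}. The Claim also gives the accompanying uniqueness statement \cite[Proposition 3.3]{HPS}, again without Ben Yaacov's theorem.

\begin{Proposition}
Let $\mu$ and $\nu$ be $A$-invariant global measures with $\mu|A=\nu|A$. If $\mu$ is generically stable, then $\mu=\nu$.
\end{Proposition}
\begin{proof}
We first show by induction that $\nu^{(n)}|A=\mu^{(n)}|A$. By (P1), (iv) and Proposition \ref{assoc}, the following equalities hold over $A$:
\[
\nu_{x_{n+1}}\otimes\nu^{(n)}=\nu_{x_{n+1}}\otimes\mu^{(n)}=\mu^{(n)}\otimes\nu_{x_{n+1}}=\mu^{(n)}\otimes\mu_{x_{n+1}}=\mu^{(n+1)} .
\]
Now let $\phi(x,y)\in L$ and $b\in\Mb$. Since $\nu(\phi(x,b))=\int\Av_i\phi(x_i,b)\,d\nu^{(n)}$, and $D_n$ is continuous over $A$,
\[
|\nu(\phi(x,b))-\mu(\phi(x,b))|\le\int D_n\,d\nu^{(n)}=\int D_n\,d\mu^{(n)}\le\epsilon_n
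\]
for every $n$.
\end{proof}

\end{document}
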